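\documentclass[11pt]{article}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sT}{s_{\rm T}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title{\Large A short proof of the growth law dichotomy\\ for turbulent burning velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jing, Xin and Yu proved that the turbulent flame speed of the inviscid G-equation has no growth law strictly between $A/\log A$ and $A$, where $A$ is the flow intensity. Their theorem covers two dimensional periodic incompressible Lipschitz flows with mean zero and bounded swirls, and its proof rests on a decomposition of the flow into cells. We give a short proof that uses no cells. The $A/\log A$ bound follows from Poincar\'e recurrence and Gronwall's inequality, with an explicit constant. The case of linear growth follows from one cutoff of the stream function. The method also rules out Yakhot's rate $A/\sqrt{\log A}$ when the swirls are unbounded.
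\end{abstract}

\noindent{\bf Keywords:} G-equation, Lipschitz flows, control paths, first integrals, growth laws.

\smallskip
\noindent{\bf MSC2020:} 35B27, 35B40, 35F21.

\section{Introduction}

Stirring a combustible mixture makes it burn faster, and one would like to know by how much. In the G-equation model \cite{W85,Pet00}, the flame front is the zero level set of a function $G(\cdot,t)$. The front is carried by a prescribed flow $AV$ of intensity $A\ge0$, and it advances into the unburnt region at unit speed relative to the fluid. A front that is initially flat, with unit normal $p$, is described by the viscosity solution of
\begin{equation}\label{eq:G}
G_t+AV(x)\cdot DG+|DG|=0,\qquad G(x,0)=p\cdot x .
\end{equation}
Throughout the paper, $\T^2=\R^2/\Z^2$ and
\begin{equation}\label{eq:V}
V\in W^{1,\infty}(\T^2,\R^2),\qquad \operatorname{div}V=0\ \text{ a.e.},\qquad \int_{\T^2}V\,dx=0 .
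\end{equation}
The \emph{turbulent flame speed} is
\begin{equation}\label{eq:def}
\sT(p,A)=\lim_{t\to\infty}-\frac{G(x,t)}{t}.
\end{equation}
By \cite{CNS,XY10}, this limit exists locally uniformly in $x$ and does not depend on $x$.

A formal renormalization argument led Yakhot \cite{Yak} to predict that $\sT$ is of order $A/\sqrt{\log A}$ in isotropic turbulence. The standard periodic examples lie on either side of this rate. The cellular flow gives $A/\log A$ \cite{CTVV,NXY,XY13}, while flows with open channels, such as shear and cat's-eye flows, give linear growth along the channels \cite{XY14}. Jing, Xin and Yu \cite{JXY} showed that nothing in between occurs if the swirls are bounded. Our purpose is to give a simpler proof of their theorem.

An \emph{orbit} is a solution $\xi:\R\to\R^2$ of $\dot\xi=V(\xi)$. It is \emph{closed} if $\xi(T)=\xi(0)$ for some $T>0$; this includes stagnation points. It is a \emph{non-contractible periodic orbit} if $\xi(T)-\xi(0)\in\Z^2\setminus\{0\}$ for some $T>0$. The flow has \emph{bounded swirls} if, for some $M>0$,
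\begin{equation}\label{eq:swirl}
\text{every closed orbit has diameter at most } M .
\end{equation}

\begin{theo}[{\cite[Theorem 1.1]{JXY}}]\label{theo:main}
Under \eqref{eq:V} and \eqref{eq:swirl}, one of the following alternatives holds.
\begin{itemize}
\item[\upshape(1)] There is a unit vector $p_0$ such that
\[
\begin{cases}
\displaystyle c_p=\lim_{A\to\infty}\frac{\sT(p,A)}{A}\ \text{ exists in }(0,\infty) &\text{if } p\cdot p_0\ne0,\\[3mm]
\displaystyle \sup_{A\ge0}\,\sT(p,A)<\infty &\text{if } p\cdot p_0=0 .
\end{cases}
\]
\item[\upshape(2)] In every unit direction $p$,
\[
\limsup_{A\to\infty}\frac{\sT(p,A)\log A}{A}<\infty .
\]
\end{itemize}
\end{theo}

\begin{rmk}
Our proof bounds the upper limit in (2) by $KM/2$, where $K$ is a Lipschitz constant of $V$. If \eqref{eq:swirl} is dropped, the dichotomy holds with (2) replaced by $\sT=o(A/\sqrt{\log A})$; see Theorem \ref{theo:unbounded}.
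\end{rmk}

\noindent$\bullet$ {\bf Sketch of the proof.}
A \emph{control path} is a Lipschitz curve $\gamma$ with $|\dot\gamma-AV(\gamma)|\le1$ a.e. By the standard control formula for \eqref{eq:G} (see \cite[Chapter 10]{Evans}), $G(x,t)$ is the infimum of $p\cdot\gamma(0)$ over the control paths on $[0,t]$ with $\gamma(t)=x$. In particular $p\cdot x-G(x,t)$ is periodic in $x$, so \eqref{eq:def} gives
\begin{equation}\label{eq:control}
\sT(p,A)=\lim_{t\to\infty}\frac1t\,\sup_{\gamma}\ p\cdot\big(\gamma(t)-\gamma(0)\big),
\end{equation}
where the supremum is over all control paths on $[0,t]$. This is the only fact about the G-equation that we use. As in \cite{JXY}, there are two cases.

\medskip
{\bf Case 1:} \emph{There is no non-contractible periodic orbit.}
The proof in \cite{JXY} constructs maximal cells and studies their boundaries and adjacency. It then shows that a fast path crossing a cell must visit a point where $V$ is small, and estimates the time needed to leave that point. We do not look for the place where the path slows down. Instead we compare the path with an orbit. Closed orbits are dense, so by continuity \emph{every} orbit has diameter at most $M$. By Gronwall's inequality, a control path stays near an orbit for a time of order $(\log A)/A$. It therefore covers a bounded distance in that time, which is (2).

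\medskip
{\bf Case 2:} \emph{There is a non-contractible periodic orbit.}
Here \cite{JXY} quotes alternative (1) from Xin and Yu \cite{XY14}. We prove it directly. Cutting off the stream function near the orbit gives a first integral $g$ with $b=\int_{\T^2}gV\,dx\neq0$. Averaging orbits with the weights $g$ and $1-g$ gives $\sT(p,A)\ge A|p\cdot b|$. The same cutoff provides a barrier to motion normal to $b$.

\medskip
Several ingredients come from earlier work. Lemma \ref{lem:local}, and its consequence that recurrent points are periodic, are classical and are also used in \cite{JXY}. Comparing approximate orbits with true ones is standard in the theory of rotation sets \cite{MZ,GK}. First integrals are a familiar tool for KPP fronts in strong flows \cite{BHN,RZ,Z}. In that setting El Smaily and Kirsch \cite{EK} related first integrals with nonzero flux to non-contractible periodic orbits, and Lemma \ref{lem:channel} is a version of one direction of their result. The lower bound in Case 2 is the easy half of the formula for $c_p$ in terms of invariant measures given in \cite{XY11}. What is new here is the argument for Case 1, the economy of Case 2, and Theorem \ref{theo:unbounded}.

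\medskip
\noindent{\bf Notation.} We fix a Lipschitz constant $K>0$ of $V$ and identify functions on $\T^2$ with periodic functions on $\R^2$. The orbit starting at $x\in\R^2$ is $t\mapsto\phi_t(x)$. The displacement $\phi_t(x)-x$ is continuous and periodic in $x$, and we write
\[
\Delta(t)=\max_{x}|\phi_t(x)-x| .
\]
A \emph{first integral} is a continuous function that is constant along every orbit.

\medskip
\noindent{\bf Outline of the paper.} Section 2 contains three lemmas on streamlines, and Section 3 deduces Theorem \ref{theo:main} from them. Section 4, which is not needed for that theorem, treats flows with unbounded swirls.

\section{Properties of the streamlines}

By \eqref{eq:V}, each $\phi_t$ preserves Lebesgue measure on $\T^2$, and $V=(-H_{x_2},H_{x_1})$ for a stream function $H\in C^{1,1}(\T^2)$. Since $V\cdot DH=0$, the function $H$ is a first integral.

\begin{lem}\label{lem:local}
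If $V(x)\neq0$, then every $y$ close enough to $x$ with $H(y)=H(x)$ has the form $y=\phi_s(x)$ with $|s|<1$.
\end{lem}

\begin{proof}
Say $V_1(x)=-H_{x_2}(x)\ne0$; the other case is symmetric. By the implicit function theorem, the level set $\{H=H(x)\}$ is, near $x$, a graph over the first coordinate. For small $|s|$ the points $\phi_s(x)$ lie on this graph. Their first coordinates fill a neighborhood of $x_1$, because $V_1(x)\ne0$.
\end{proof}

\begin{lem}\label{lem:dense}
If there is no non-contractible periodic orbit, then the points on closed orbits are dense in $\R^2$.
\end{lem}

\begin{proof}
By the Poincar\'e recurrence theorem on $\T^2$, for almost every $x$ there are $t_m\to\infty$ and $k_m\in\Z^2$ with $\phi_{t_m}(x)-k_m\to x$. We claim that the orbit of such an $x$ is closed. This is clear if $V(x)=0$. Otherwise, since $H(\phi_{t_m}(x)-k_m)=H(x)$, Lemma \ref{lem:local} gives $\phi_{t_m}(x)-k_m=\phi_s(x)$ for some $m$ and $s$ with $|s|<1<t_m$. Thus $\phi_{t_m-s}(x)=x+k_m$, and the hypothesis forces $k_m=0$.
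\end{proof}

For the other case we use an averaging identity. If $w$ is a periodic first integral, the invariance of Lebesgue measure gives
\begin{equation}\label{eq:average}
\int_{\T^2}w(x)\big(\phi_t(x)-x\big)\,dx=\int_0^t\!\!\int_{\T^2}(wV)(\phi_s(x))\,dx\,ds=t\int_{\T^2}wV\,dx .
\end{equation}

\begin{lem}\label{lem:channel}
If there is a non-contractible periodic orbit, then there are a first integral $g:\T^2\to[0,1]$ and a function $u\in C^1(\R^2)$ such that
\[
Du=g\,DH\qquad\text{and}\qquad b:=\int_{\T^2}gV\,dx\neq0 .
\]
\end{lem}

\begin{proof}
Let $\phi_T(x_0)=x_0+k$ with $T>0$ and $k\in\Z^2\setminus\{0\}$, and normalize $H(x_0)=0$. The orbit of $x_0$ projects to a compact set $C\subset\T^2$ on which $H=0$, $V\ne0$ and $\phi_T(x)-x=k$. By Lemma \ref{lem:local} and continuity, $C$ has an open neighborhood $U\subset\T^2$ such that
\[
\overline U\cap\{H=0\}=C\qquad\text{and}\qquad k\cdot\big(\phi_T(x)-x\big)>0\quad\text{for }x\in U .
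\]
By compactness, $|H|>\delta$ on $\partial U$ for some $\delta>0$. Put $f(h)=\max\{1-|h|/\delta,\,0\}$ and
\[
g=f(H)\ \text{ in }U,\qquad g=0\ \text{ outside }U .
\]
Then $g$ vanishes near $\partial U$, so every point has a neighborhood on which $g\equiv f(H)$ or $g\equiv0$. Hence $g$ is a first integral and $g\,DH$ is locally a gradient. As $\R^2$ is simply connected, $g\,DH=Du$ for some $u\in C^1(\R^2)$. Finally, $g>0$ near $C$, so \eqref{eq:average} gives
\[
T\,k\cdot b=\int_U g(x)\;k\cdot\big(\phi_T(x)-x\big)\,dx>0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

\noindent{\bf Case 1:} \emph{There is no non-contractible periodic orbit.} We prove (2).

Fix $A>0$ and $r>0$, and set
\[
\tau=\frac{\log(1+rKA)}{KA}.
\]
Given a control path $\gamma$ on $[0,2\tau]$, let $\eta(t)=\phi_{A(t-\tau)}(\gamma(\tau))$. The distance $d=|\gamma-\eta|$ satisfies $d(\tau)=0$ and $|\dot d|\le1+KAd$ a.e. Gronwall's inequality, applied forward and backward from $\tau$, yields
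\[
\max\{d(0),d(2\tau)\}\le\frac{e^{KA\tau}-1}{KA}=r .
\]
Hence $|\gamma(2\tau)-\gamma(0)|\le\Delta(2A\tau)+2r$. Cutting the paths in \eqref{eq:control} into pieces of duration $2\tau$, we obtain
\begin{equation}\label{eq:key}
\sT(p,A)\le\frac{\Delta(2A\tau)+2r}{2\tau}.
\end{equation}

For each $t$, Lemma \ref{lem:dense} and \eqref{eq:swirl} give $|\phi_t(x)-x|\le M$ for a dense set of $x$. By continuity, $\Delta(t)\le M$. Therefore
\[
\sT(p,A)\le\frac{(M+2r)\,KA}{2\log(1+rKA)} .
\]
This proves (2). Letting $A\to\infty$ and then $r\to0$ bounds the upper limit by $KM/2$.

\bigskip
\noindent{\bf Case 2:} \emph{There is a non-contractible periodic orbit.} Take $g$, $u$ and $b$ from Lemma \ref{lem:channel}. We prove (1) with $p_0=b/|b|$.

\medskip
\emph{Suppose that $p\cdot b\ne0$.} Since $V$ has mean zero, one of the first integrals $w=g$ and $w=1-g$ satisfies $p\cdot\int_{\T^2}wV\,dx=|p\cdot b|$. Because $0\le w\le1$, identity \eqref{eq:average} shows that for every $t>0$ there is an $x$ with
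\[
p\cdot\big(\phi_{At}(x)-x\big)\ge At\,|p\cdot b| .
\]
The curve $s\mapsto\phi_{As}(x)$ is a control path, so $\sT(p,A)\ge A|p\cdot b|$ by \eqref{eq:control}.

If $0<B<A$ and $\gamma$ is a control path for the intensity $A$, then $t\mapsto\gamma(Bt/A)$ is one for the intensity $B$. By \eqref{eq:control}, $\sT(p,A)/A$ is thus nonincreasing in $A$. It therefore has a finite limit $c_p\ge|p\cdot b|>0$.

\medskip
\emph{Suppose that $p\cdot b=0$.} The field $Du=g\,DH$ is periodic with mean $q=(b_2,-b_1)$. So $u(x)-q\cdot x$ is periodic, and $p=\pm q/|b|$. Since $Du\cdot V=0$, every control path satisfies
\[
\Big|\frac{d}{dt}u(\gamma)\Big|=\big|Du(\gamma)\cdot\big(\dot\gamma-AV(\gamma)\big)\big|\le\|V\|_\infty\quad\text{a.e.}
\]
Consequently
\[
\big|q\cdot(\gamma(t)-\gamma(0))\big|\le t\|V\|_\infty+2\max_x|u(x)-q\cdot x| .
\]
By \eqref{eq:control}, $\sT(p,A)\le\|V\|_\infty/|b|$ for all $A\ge0$. \qed

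\begin{rmk}
Only the displacement in the direction $p$ matters in Case 1, so $M$ can be replaced by $\sup_{x,t}p\cdot(\phi_t(x)-x)$. Consider the cellular flow with $H=\sin x_1\sin x_2$ (the size of the period plays no role). Here $K=1$ and each orbit stays in a square of side $\pi$. We get
\[
\limsup_{A\to\infty}\frac{\sT(p,A)\log A}{A}\le\frac{\pi}{2}\big(|p_1|+|p_2|\big),
\]
which is the sharp constant found in \cite{XY13}.
\end{rmk}

\section{Flows with unbounded swirls}

Assumption \eqref{eq:swirl} was used only to bound $\Delta(t)$. Without it, a weaker bound on $\Delta(t)$ follows from the circulation around closed orbits, and this is enough to exclude Yakhot's rate.

\begin{theo}\label{theo:unbounded}
Assume only \eqref{eq:V}. Then either alternative {\upshape(1)} of Theorem \ref{theo:main} holds, or
\[
\lim_{A\to\infty}\frac{\sT(p,A)\sqrt{\log A}}{A}=0\qquad\text{for every unit vector }p .
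\]
\end{theo}

\begin{proof}
By Case 2, we may assume that there is no non-contractible periodic orbit. Note that $\sT\ge0$, by \eqref{eq:control} and \eqref{eq:average} with $w=1$. In view of \eqref{eq:key} with $r=1$, it suffices to show that $\Delta(t)=o(\sqrt t)$ as $t\to\infty$.

Let $\xi$ be a nonconstant closed orbit with minimal period $P$. It traces a $C^1$ Jordan curve, which encloses a bounded open region $R$. The integer translates of this curve are distinct streamlines, so any two of the regions $R+k$, $k\in\Z^2$, are nested or disjoint. A nonempty bounded set cannot contain a nontrivial translate of itself, so they are disjoint. For every periodic Lipschitz field $W$, Green's theorem now gives
\begin{equation}\label{eq:green}
\Big|\int_0^P (W\cdot V)(\xi(s))\,ds\Big|=\Big|\int_R\operatorname{curl}W\,dx\Big|\le\int_{\T^2}|\operatorname{curl}W|\,dx .
\end{equation}

Fix $\varepsilon>0$. Let $\chi(s)$ equal $1$ on $[0,1]$, $2-s$ on $[1,2]$, and $0$ on $[2,\infty)$. The field $W_\varepsilon=\chi(|V|/\varepsilon)V$ is $2K$-Lipschitz and vanishes outside the set $\{0<|V|<2\varepsilon\}$, so its derivative vanishes a.e.\ outside that set. The measure $m(\varepsilon)$ of this set in $\T^2$ tends to $0$ with $\varepsilon$. Taking $W=V$ and $W=W_\varepsilon$ in \eqref{eq:green}, we get
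\[
\int_0^P|V(\xi)|^2\,ds\le2K,\qquad \int_0^P|V(\xi)|^2\,\mathbf 1_{\{|V(\xi)|\le\varepsilon\}}\,ds\le4Km(\varepsilon).
\]
We use $|V|\le|V|^2/\varepsilon$ where $|V|>\varepsilon$, and the Cauchy--Schwarz inequality where $|V|\le\varepsilon$. For $t\ge0$ this gives
\[
|\xi(t)-\xi(0)|\le\int_0^{\min\{t,P\}}|V(\xi)|\,ds\le\frac{2K}{\varepsilon}+2\sqrt{Km(\varepsilon)\,t}.
\]
The final bound is independent of $\xi$ and holds trivially for constant orbits. By Lemma \ref{lem:dense} and continuity, it also bounds $\Delta(t)$. Divide by $\sqrt t$, let $t\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\section{Conclusions}

The logarithm in the $A/\log A$ law measures the time that a control path needs to separate from an orbit of a Lipschitz flow. Estimate \eqref{eq:key} expresses this, and it uses neither incompressibility nor the dimension. Those assumptions serve only to show that either closed orbits are dense or the flow has an open channel. No description of the stagnation set or of the cells is needed.

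By Theorem \ref{theo:unbounded}, no flow satisfying \eqref{eq:V} has a flame speed of exact order $A/\sqrt{\log A}$, whatever the size of its swirls. We have not determined whether the stronger bound $O(A/\log A)$ in alternative (2) survives without \eqref{eq:swirl}.

\end{document}
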